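\documentclass[11pt]{amsart}
\usepackage{amssymb, amsmath, amsthm}
\usepackage[a4paper, centering]{geometry}
\usepackage[final]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\varepsilon}
\newcommand{\Dinf}{\Delta_\infty}
\newcommand{\Kl}{\mathcal{K}_\lambda}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\interior}{int}

\begin{document}

\title[The Bernoulli problem by comparison with cones]
{The Bernoulli problem for the infinity Laplacian\\ by comparison with cones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Crasta and Fragal\`a which describes all solutions to the interior Bernoulli problem for the infinity Laplacian in a bounded domain. Comparison with two cones turns each half of the free boundary condition into a condition on the distance from the fixed boundary. Existence, uniqueness, the gradient bound and the convergence of variational $p$-Bernoulli solutions follow as consequences.
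\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^n$, $n\geq 2$, be a bounded connected open set, and let $\lambda>0$. Our subject is the problem of finding a non-negative function $u$ such that
\begin{equation}\label{f:P}
\begin{cases}
\Dinf u = 0 & \text{in } \Omega^+(u) := \{x\in\Omega:\ u(x) > 0\},\\
u = 1 & \text{on } \partial \Omega,\\
|\nabla u| = \lambda & \text{on } F(u) := \partial\Omega^+(u) \cap \Omega,
\end{cases}
\tag*{$(P)_\lambda$}
\end{equation}
where $\Dinf u := \nabla^2u\,\nabla u\cdot\nabla u$. Its solutions were classified by Crasta and Fragal\`a \cite{CF}, and our purpose is to give a simpler proof of their classification. We first recall the background and the meaning of \ref{f:P}.

\subsection{The case of the $p$-Laplacian}
When $\Dinf$ is replaced by $\Delta_p$, weak solutions can be produced by minimizing the functional
\begin{equation}\label{f:J}
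J_p(u) := \frac1p\int_\Omega\Big(\frac{|\nabla u|}{\lambda}\Big)^p dx+\frac{p-1}{p}\,|\Omega^+(u)|,
\qquad u\in 1+W^{1,p}_0(\Omega).
\end{equation}
This method is due to Alt and Caffarelli \cite{AC} for $p=2$, and was developed for general $p$ by Danielli and Petrosyan \cite{DP}. In regular convex domains, Henrot and Shahgholian \cite{HS} showed that non-constant classical solutions exist precisely when $\lambda$ is at least a certain positive threshold.

\subsection{Earlier work on the infinity Laplacian}
The viscosity theory of the equation $\Dinf u=0$ begins with Bhattacharya, DiBenedetto and Manfredi \cite{BDM} and with Jensen \cite{Jen}. Crandall, Evans and Gariepy \cite{CEG} then characterized its solutions by comparison with cones. The exterior Bernoulli problem was treated in a convex setting in \cite{MPS}, and limits as $p\to+\infty$ of related minimum problems were studied in \cite{KS, RT}. The interior problem \ref{f:P} was solved in \cite{CF}, and its variational counterpart in \cite{CF2}. For a two-phase problem with a right-hand side, local Lipschitz estimates are proved in \cite{ATU} by doubling variables.

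\subsection{Notion of solution}
We use the same definition as \cite{CF}, which follows De Silva \cite{DS}. The notation $u\prec_x v$ means that $u\leq v$ near $x$, with equality at $x$. Test functions $\varphi$ are of class $C^2$ near the point of contact, and $\varphi^+:=\max\{\varphi,0\}$.

\begin{definition}\label{d:sol}
A solution to \ref{f:P} is a function $u\in C(\overline\Omega)$, $u\geq0$, with the following properties:
\begin{itemize}
\item[(a)] $u$ is infinity harmonic in $\Omega^+(u)$, that is, at each point $x$ of this set,
\begin{itemize}
\item[(a1)] $u\prec_x\varphi$ implies $\Dinf\varphi(x)\geq0$,
\item[(a2)] $\varphi\prec_x u$ implies $\Dinf\varphi(x)\leq0$;
\end{itemize}
\item[(b)] $u=1$ on $\partial\Omega$;
\item[(c)] whenever $y\in F(u)$, $\varphi(y)=0$ and $\nabla\varphi(y)\neq0$,
\begin{itemize}
\item[(c1)] $\varphi^+\prec_y u$ implies $|\nabla\varphi(y)|\leq\lambda$,
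\item[(c2)] $u\prec_y\varphi^+$ implies $|\nabla\varphi(y)|\geq\lambda$.
\end{itemize}
\end{itemize}
A solution is called \emph{genuine} if its zero set has an interior point.
\end{definition}

The requirement $\varphi(y)=0$ is tacit in \cite{CF}; without it, (c1) could never hold.

\subsection{Synopsis of the results}
Let $d$ be the distance from $\partial\Omega$, and let $R_\Omega:=\max_{\overline\Omega}d$. Statements of \cite{CF} are numbered as in its arXiv version dated May 8, 2019.

\smallskip
$\bullet$ {\it Characterization of solutions.}
The main result, Theorem~\ref{t:main}, identifies the non-constant solutions with the infinity harmonic potentials of an explicit family of compact subsets of $\{d\geq1/\lambda\}$. No convexity or regularity of $\Omega$ is assumed. This is \cite[Theorem~26]{CF}, with a necessary correction in the wording of one condition (see Remark~\ref{r:wording}).

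\smallskip
$\bullet$ {\it The simplification.}
The most demanding step in \cite{CF} is to prove that a solution cannot vanish where $d<1/\lambda$. There it is deduced from the bound $|\nabla u|\leq\lambda$, which is obtained by following a discrete gradient flow down to the free boundary. That argument uses the increasing slope estimate \cite{Cran} and, as written, the everywhere differentiability theorem of Evans and Smart \cite{ES}.

Our observation is that no gradient bound is needed. Take a closest pair of points $y\in\{u=0\}$ and $z\in\partial\Omega$. The cone with vertex $z$, equal to $1$ at $z$ and to $0$ at $y$, lies below $u$. It is therefore a test function for (c1) at $y$, and this gives $|y-z|\geq1/\lambda$.

The rest of the proof also uses only cones, and treats genuine and non-genuine solutions together. We need neither the Harnack chains, nor the absolutely minimizing property, nor the comparison with distance functions which appear in \cite{CF}. The only result quoted in the proof of Theorem~\ref{t:main} is the well-posedness of the Dirichlet problem, which is already needed to define the potentials in its statement.

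\smallskip
$\bullet$ {\it What is borrowed.}
Lemma~\ref{l:cones} comes from \cite{CEG}, and Lemma~\ref{l:zero} is part of \cite[Lemma~7]{CF}, proved here by the usual argument for the strong minimum principle. Both of our cones occur in \cite{CF}. The lower one serves there to show that potentials are affine on certain segments \cite[Proposition~9]{CF}, but is not used as a test function. The upper one is tested in (c2) in \cite[Proposition~24]{CF}, and we keep that step. Our verification of (c) merges arguments from \cite[Proposition~10 and Theorem~16]{CF}.

\smallskip
$\bullet$ {\it Consequences.}
Reversing the order of \cite{CF}, we deduce from the characterization the gradient bound (Corollary~\ref{c:lip}), the existence theorem with threshold $1/R_\Omega$ (Theorem~\ref{t:exist}), and the uniqueness theorem (Theorem~\ref{t:unique}). We also recover, without $\Gamma$-convergence, the limiting behaviour of the minimizers of \eqref{f:J} (Theorem~\ref{t:conv}).

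\section{Some preliminary results}\label{s:prel}

Throughout the paper we set
\[
r:=1/\lambda,\qquad \Omega_r:=\{x\in\Omega:\ d(x)>r\},
\]
and sets such as $\{d\geq r\}$ are understood as subsets of $\Omega$. Since $d$ decreases strictly along the segment from a point of $\Omega$ to a nearest point of $\partial\Omega$, it has no local minimum in $\Omega$.

\subsection{Comparison with cones}
The following fact is standard \cite{CEG}; we include its short proof.

\begin{lemma}\label{l:cones}
Let $V\subset\R^n$ be bounded and open, and let $u\in C(\overline V)$ be infinity harmonic in $V$. Let $C(x)=\alpha+\beta|x-a|$, with $\alpha,\beta\in\R$ and $a\notin V$. If $u\leq C$ on $\partial V$, then $u\leq C$ in $V$. The same holds with both inequalities reversed.
\end{lemma}

\begin{proof}
For all small $\e>0$, the function $C_\e(x):=C(x)-\e|x-a|^2$ satisfies
\[
\Dinf C_\e(x)=-2\e\,(\beta-2\e|x-a|)^2<0\qquad\forall x\in V.
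\]
By (a1), the maximum of $u-C_\e$ over $\overline V$ is attained on $\partial V$. Now let $\e\to0$. For the reversed inequalities, consider $-u$ and $-C$.
\end{proof}

The case $\beta=0$ is the maximum principle.

\subsection{Infinity harmonic potentials}
If $V\subset\R^n$ is bounded and open, every continuous function on $\partial V$ has exactly one extension in $C(\overline V)$ which is infinity harmonic in $V$ (see \cite{Jen} and \cite[Theorems~3.1 and~6.1]{ACJ}; an elementary proof of uniqueness is in \cite{AS}). This justifies the next definition.

\begin{definition}
Let $K\subset\Omega$ be compact and non-empty. Its \emph{potential} is the function $w_K\in C(\overline\Omega)$ which is infinity harmonic in $\Omega\setminus K$, vanishes on $K$, and equals $1$ on $\partial\Omega$.
\end{definition}

By the maximum principle, $0\leq w_K\leq1$.

\begin{lemma}[zero set]\label{l:zero}
The equality $\{w_K=0\}=K$ holds if and only if no connected component of $\Omega\setminus K$ has its boundary contained in $K$.
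\end{lemma}

\begin{proof}
Let $A$ be a component of $\Omega\setminus K$. If $\partial A\subseteq K$, then $w_K=0$ in $A$ by the maximum principle. Otherwise $\partial A$ meets $\partial\Omega$, so the open set $A^+:=A\cap\{w_K>0\}$ is not empty. For $a\in A^+$ and $s:=\dist(a,\partial A)$, Lemma~\ref{l:cones} in $B_s(a)\setminus\{a\}$ gives
\[
w_K(x)\geq w_K(a)\Big(1-\frac{|x-a|}{s}\Big)>0\qquad\forall x\in B_s(a).
\]
Hence $A^+$ is also relatively closed in $A$, and $A^+=A$.
\end{proof}

\begin{lemma}[two cones]\label{l:two}
Let $\rho:=\dist(K,\partial\Omega)$. For every $x\in\overline\Omega$,
\begin{align}
w_K(x)&\geq\Big(1-\frac{|x-z|}{\rho}\Big)^+ &&\text{if } z\in\partial\Omega, \label{f:low}\\
w_K(x)&\leq\Big(\frac{|x-a|-s}{d(a)-s}\Big)^+ &&\text{if } s\geq0 \text{ and } \overline B_s(a)\subseteq K, \label{f:up}
\end{align}
where $\overline B_0(a):=\{a\}$.
\end{lemma}

\begin{proof}
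The cone in \eqref{f:low} is at most $1$ on $\partial\Omega$ and at most $0$ on $K$. The cone in \eqref{f:up}, where $d(a)>s$, is at least $1$ on $\partial\Omega$ and at least $0$ on $\partial K$. Neither vertex lies in $\Omega\setminus K$. Thus in $\Omega\setminus K$ the inequalities follow from Lemma~\ref{l:cones} and from $w_K\geq0$, while on $K\cup\partial\Omega$ they are immediate.
\end{proof}

\section{Characterization of solutions}\label{s:char}

\begin{definition}\label{d:K}
We denote by $\Kl$ the family of non-empty compact sets $K\subset\Omega$ such that:
\begin{itemize}
\item[(i)] $d\geq r$ on $K$;
\item[(ii)] $\interior K$ is a (possibly empty) union of connected components of $\Omega_r$;
\item[(iii)] no connected component of $\Omega\setminus K$ has its boundary contained in $K$.
\end{itemize}
\end{definition}

\begin{theorem}\label{t:main}
Let $\lambda>0$. The non-constant solutions to \ref{f:P} are exactly the potentials $w_K$ with $K\in\Kl$. Moreover, $\{w_K=0\}=K$ for every $K\in\Kl$.
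\end{theorem}

If (i) holds, then $\interior K\subseteq\Omega_r$, because $d$ has no local minimum. An open subset of $\Omega_r$ is a union of components if and only if its boundary does not meet $\Omega_r$. So, in the presence of (i), condition (ii) is equivalent to
\begin{itemize}
\item[(ii$'$)] $d=r$ on $\partial(\interior K)$.
\end{itemize}
The theorem rests on the next proposition, which matches (i) and (ii$'$) with the two halves of the free boundary condition.

\begin{proposition}\label{p:key}
Let $K\subset\Omega$ be compact and non-empty, let $u=w_K$, and assume that $\{u=0\}=K$, so that $F(u)=\partial K$. Then:
\begin{itemize}
\item[(1)] $u$ satisfies {\rm(c1)} if and only if $K$ satisfies {\rm(i)};
\item[(2)] when {\rm(i)} holds, $u$ satisfies {\rm(c2)} if and only if $K$ satisfies {\rm(ii$'$)}.
\end{itemize}
\end{proposition}

\begin{proof}
(c1) $\Rightarrow$ (i). Choose $y\in K$ and $z\in\partial\Omega$ with $|y-z|=\rho=\dist(K,\partial\Omega)$; then $y\in\partial K$. The function $\varphi(x):=1-|x-z|/\rho$ vanishes at $y$, and $\varphi^+\prec_y u$ by \eqref{f:low}. Hence $1/\rho=|\nabla\varphi(y)|\leq\lambda$, that is, $\rho\geq r$.

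\smallskip
(i) $\Rightarrow$ (c1). Let $y$ and $\varphi$ be as in (c), with $\varphi^+\prec_y u$. By \eqref{f:up} with $a=y$ and $s=0$, for $x$ near $y$ we have
\[
\varphi(x)\leq u(x)\leq\frac{|x-y|}{d(y)}\leq\lambda|x-y|.
\]
Since $\varphi(y)=0$, it follows that $|\nabla\varphi(y)|\leq\lambda$.

\smallskip
From now on we assume (i).

\smallskip
(c2) $\Rightarrow$ (ii$'$). Let $a\in\interior K$, let $y$ be a point of $\partial K$ nearest to $a$, and let $s:=|y-a|>0$, so that $\overline B_s(a)\subseteq K$. The function $\varphi(x):=(|x-a|-s)/(d(a)-s)$ vanishes at $y$, and $u\prec_y\varphi^+$ by \eqref{f:up}. Hence $1/(d(a)-s)\geq\lambda$, and therefore
\[
r\leq d(a)\leq r+\dist(a,\partial K).
\]
Letting $a$ tend to any point of $\partial(\interior K)\subseteq\partial K$, we obtain (ii$'$).

\smallskip
(ii$'$) $\Rightarrow$ (c2). Let $y$ and $\varphi$ be as in (c), with $u\prec_y\varphi^+$. Near $y$, the function $u$ vanishes on the open set $\{\varphi<0\}$, whose closure contains $y$ because $\nabla\varphi(y)\neq0$. Thus $y\in\partial(\interior K)$, and by (ii$'$) there is $z\in\partial\Omega$ with $|y-z|=d(y)=r$. In particular $\rho=r$. For $x\in[y,z]$ near $y$, inequality \eqref{f:low} gives
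\[
\varphi^+(x)\geq u(x)\geq1-\lambda|x-z|=\lambda|x-y|.
\]
So $\varphi(x)\geq\lambda|x-y|$ at these points, and $|\nabla\varphi(y)|\geq\lambda$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $u$ be a non-constant solution. The set $K:=\{u=0\}$ is a compact subset of $\Omega$. It is not empty, since otherwise $u\equiv1$ by the maximum principle. By (a) and (b) we have $u=w_K$. Lemma~\ref{l:zero} then gives (iii), and Proposition~\ref{p:key} gives (i) and (ii).

Conversely, let $K\in\Kl$. By Lemma~\ref{l:zero} we have $\{w_K=0\}=K$. The non-negative function $w_K$ satisfies (a) and (b) by definition, and (c) by Proposition~\ref{p:key}.
\end{proof}

The gradient bound \cite[Proposition~2]{CF} now comes as a consequence.

\begin{corollary}[gradient bound]\label{c:lip}
Every solution $u$ to \ref{f:P} satisfies
\[
|u(x)-u(y)|\leq\lambda|x-y|\qquad\forall x,y\in\overline\Omega.
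\]
\end{corollary}

\begin{proof}
We may assume that $u=w_K$ with $K\in\Kl$. If one of the two points lies in $K\cup\partial\Omega$, the inequality follows from (i), the bounds $0\leq u\leq1$, and Lemma~\ref{l:two} with $s=0$. For fixed $x\in\Omega\setminus K$, this shows that $u$ lies between the cones $u(x)\pm\lambda|\cdot-x|$ on the boundary of $\Omega\setminus(K\cup\{x\})$. We conclude by Lemma~\ref{l:cones}.
\end{proof}

\begin{remark}\label{r:between}
Every non-empty compact set $K$ such that
\begin{equation}\label{f:between}
\Omega_r\subseteq K\subseteq\{d\geq r\}
\end{equation}
belongs to $\Kl$, and $\interior K=\Omega_r$. Only (iii) needs a comment. If $x\in\Omega\setminus K$, then $d(x)\leq r$. So $d<r$ on the open segment from $x$ to a nearest point $z\in\partial\Omega$, and $z$ lies on the boundary of the component of $\Omega\setminus K$ containing $x$.
\end{remark}

\begin{remark}[on the wording of (ii)]\label{r:wording}
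In \cite[Definition~25]{CF}, the second condition asks that the interior of each component of $K$ be either empty or a \emph{single} component of $\Omega_r$. This implies (ii), so Theorem~\ref{t:main} covers all the solutions listed there. However, the necessary condition proved in \cite[Proposition~24]{CF}, and invoked for \cite[Theorem~26]{CF}, is (ii). The stricter condition is in fact not necessary.

To see this, take $\lambda=1$ and the planar domain of \cite[Example~21]{CF},
\[
\Omega=B_3((-4,0))\cup B_3((4,0))\cup\big((-4,4)\times(-1,1)\big).
\]
By Remark~\ref{r:between}, $K:=\{d\geq1\}$ is the zero set of a solution. The points $(\pm4,0)$ are interior to the same component of $K$, since the segment joining them lies in $K$. They belong to different components of $\Omega_1$, since $d\leq1$ on $\Omega\cap\{x_1=0\}$.
\end{remark}

\section{Existence}

When $r<R_\Omega$, we write $w_r$ for the potential of $\overline{\Omega_r}$. The next statement contains \cite[Proposition~10 and Theorem~16]{CF}.

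\begin{theorem}\label{t:exist}
{\rm(1)} If $\lambda<1/R_\Omega$, the only solution to \ref{f:P} is $u\equiv1$.

\smallskip
{\rm(2)} If $\lambda\geq1/R_\Omega$, then $w_K$ is a non-genuine solution for every non-empty compact set $K\subseteq\{d\geq r\}$ which has empty interior and satisfies {\rm(iii)}, for instance a single point. If $\lambda=1/R_\Omega$, there is no genuine solution.

\smallskip
{\rm(3)} If $\lambda>1/R_\Omega$, then $w_r$ is a genuine solution, and
\begin{equation}\label{f:bounds}
1-\lambda\,d(x)\leq w_r(x)\leq\lambda\dist(x,\partial\Omega_r)\qquad\forall x\in\overline\Omega.
\end{equation}
Both inequalities are equalities on every segment joining a point $y\in\partial\Omega_r$ to a nearest point $z\in\partial\Omega$.
\end{theorem}

\begin{proof}
Statements (1) and (2) follow from Theorem~\ref{t:main}, because $\{d\geq r\}=\emptyset$ for $r>R_\Omega$ and $\Omega_r=\emptyset$ for $r=R_\Omega$. In case (3), the set $\overline{\Omega_r}$ satisfies \eqref{f:between}, so $w_r$ is a genuine solution, and Corollary~\ref{c:lip} gives \eqref{f:bounds}. Finally, let $x\in[y,z]$. The left-hand side of \eqref{f:bounds} is at least $1-\lambda|x-z|$, and the right-hand side is at most $\lambda|x-y|$. These two numbers are equal, since $|y-z|=r$.
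\end{proof}

\section{Uniqueness}

We next recover \cite[Theorem~17 and Corollary~18]{CF}.

\begin{theorem}\label{t:unique}
Let $\lambda>1/R_\Omega$, and suppose that
\begin{itemize}
\item[(H1)] $\Omega_r$ is connected;
\item[(H2)] $\overline{\Omega_r}=\{d\geq r\}$.
\end{itemize}
Then \ref{f:P} has no genuine solution other than $w_r$. This applies in particular when $\Omega$ is convex.
\end{theorem}

\begin{proof}
Let $K\in\Kl$ have non-empty interior. By (ii) and (H1), $\interior K=\Omega_r$. Hence $\overline{\Omega_r}\subseteq K\subseteq\{d\geq r\}$, and (H2) forces $K=\overline{\Omega_r}$.

If $\Omega$ is convex, then $d$ is concave in $\Omega$. So the open segment between a point of $\Omega_r$ and a point of $\{d\geq r\}$ lies in $\Omega_r$, which gives both (H1) and (H2).
\end{proof}

\section{Asymptotics of variational solutions as $p\to+\infty$}

We end with a direct proof of \cite[Theorem~31 and Corollary~32]{CF}, based on the same competitor and the same compactness argument. Here one more classical fact is needed: if $p_j\to+\infty$ and a sequence of $p_j$-harmonic functions converges uniformly in a ball, then its limit is infinity harmonic in that ball (see \cite{BDM, Lin}).

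\begin{theorem}\label{t:conv}
Let $\lambda>1/R_\Omega$, and for $p>n$ let $u_p$ be a minimizer of \eqref{f:J}. Every sequence $p_j\to+\infty$ has a subsequence along which $u_{p_j}$ converges, uniformly in $\overline\Omega$ and weakly in $W^{1,q}(\Omega)$ for all $q\in(1,+\infty)$, to a solution $u$ of \ref{f:P} with $\interior\{u=0\}=\Omega_r$. Under {\rm(H1)} and {\rm(H2)}, the whole family converges to $w_r$.
\end{theorem}

\begin{proof}
Each $u_p$ is continuous in $\overline\Omega$, since $p>n$. It is non-negative, since otherwise $J_p(u_p^+)<J_p(u_p)$. It is $p$-harmonic in $\Omega^+(u_p)$, since small smooth variations with compact support in this set do not change the volume term.

Let $m:=|\{d<r\}|$. We have $J_p(u_p)\leq J_p((1-\lambda d)^+)\leq m\leq|\Omega|$. Together with H\"older's inequality, this gives
\begin{equation}\label{f:energy}
|\Omega^+(u_p)|\leq\frac{p}{p-1}\,m,
\qquad
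\|\nabla u_p\|_{q}\leq\lambda\,p^{1/p}\,|\Omega|^{1/q}\quad\text{for } 1<q\leq p.
\end{equation}
For $q>n$, the space $W^{1,q}_0(\Omega)$ embeds compactly in $C(\overline\Omega)$. So a subsequence converges, in the stated sense, to a function $u\geq0$ which equals $1$ on $\partial\Omega$. Set $K:=\{u=0\}$.

Letting first $p$ and then $q$ tend to $+\infty$ in \eqref{f:energy}, we get $\|\nabla u\|_\infty\leq\lambda$. Hence $u\geq1-\lambda d$, and $\{d<r\}\subseteq\Omega^+(u)$. On the other hand, $|\Omega^+(u)|\leq m$ by \eqref{f:energy} and Fatou's lemma. So the open set $\Omega^+(u)\cap\Omega_r$ has measure zero, and is therefore empty. Thus $K$ satisfies \eqref{f:between}.

Every ball compactly contained in $\Omega\setminus K$ lies in $\Omega^+(u_{p_j})$ for large $j$ along the subsequence. Hence $u$ is infinity harmonic in $\Omega\setminus K$, that is, $u=w_K$. The first assertion now follows from Remark~\ref{r:between} and Theorem~\ref{t:main}. Under (H1) and (H2), Theorem~\ref{t:unique} shows that every such limit is $w_r$, which gives the second.
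\end{proof}

\end{document}
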